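\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}[1]{\frac{d#1}{2\pi\mathrm{i}}}

\begin{document}

\title{Hole operators and the correlation kernel for characters of $O(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin and Kuan that extreme characters of the infinite-dimensional orthogonal group define determinantal point processes with an explicit correlation kernel.

The proof uses one operator, which tests whether a site is empty. It sends a multiplicative function to a contour integral of multiplicative functions, and iterating it produces a Cauchy determinant. Neither the Eynard--Mehta theorem nor a formula for the measure is needed.

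We also show by a direct count that the Plancherel characters describe random surface growth with a reflecting wall.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the random interlacing particle configurations in a quarter-plane that were introduced by Borodin and Kuan \cite{BK}. We use two descriptions of them.

\smallskip
\noindent\textbf{Representation theory.} An extreme character of $O(\infty)$ is a product of values of a single function $E$, with one factor for each pair of conjugate eigenvalues. Restricting it along the chain $SO(2)\subset SO(3)\subset\cdots$ gives a random sequence of highest weights. The weight for $SO(m+1)$ is drawn as $\lceil m/2\rceil$ particles on the $m$th level of the quarter-plane. These characters were classified by Okounkov and Olshanski \cite{OO}. The construction is recalled in Section \ref{sec:measures}.

\smallskip
\noindent\textbf{Random surface growth.} For $E(x)=e^{t(x-1)}$, the same configuration is the state at time $t$ of a system of random walks that block and push one another and reflect off a wall. Related dynamics appear in \cite{BF} with no wall, and in \cite{WW,Ce,CK,As} with other walls or other jump rates.

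\smallskip
\noindent\textbf{Results.} The central theorem of \cite{BK}, on which all of its asymptotic results rest, is Theorem 4.1 there. It says that the particles form a determinantal point process, and it gives the kernel as a double integral. We reprove it in full, for the same parameters and for sites on arbitrary levels, as Theorem \ref{main}.

The original proof first writes the measure as a product of determinants. It then invokes a version of the Eynard--Mehta theorem with virtual variables (see \cite{BR} for the basic version). To apply that theorem one proves summation identities for Jacobi polynomials, shows that a Gram matrix is triangular, computes two biorthogonal families and the convolution kernels, and cancels a collection of Taylor remainders. The later extensions \cite{Ce,CK,As,Ku} also go through the Eynard--Mehta theorem, and we know of no earlier proof that avoids it.

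None of these steps occurs here. We compute the probability that given sites are \emph{empty}. For each site there is an operator that keeps an irreducible character if the site is empty and kills it otherwise (Lemma \ref{eigen}). By the residue theorem, this operator turns a multiplicative function into an integral of multiplicative functions (Lemma \ref{product}). Passing to a lower level only sets some variables equal to $1$, so the step can be repeated, and the accumulated factors form a Cauchy determinant. Beyond the definition of the measure, the inputs are Weyl's character formula, the branching rule, orthogonality of sines and cosines, and Cauchy's integral and determinant formulas.

The plan of applying diagonal operators to a multiplicative generating function is due to Borodin and Corwin \cite[Remark 2.2.15]{BC}. Aggarwal \cite{Ag} carried it out for the Schur process, and his argument is the closest to ours. He uses Macdonald $q$-difference operators, obtains a Cauchy determinant, and extracts the correlation functions by varying the parameters $q$. Specializing variables between applications of the operators is familiar from \cite{BCGS,BG}. Our contribution is the choice of operator: its eigenvalue is the indicator function itself, so nothing has to be extracted. It is a form of the fermionic hole operator, cf.\ \cite{Ok,Be}, and Lemma \ref{product} is in essence Hermite's formula for the error of Lagrange interpolation.

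Section \ref{sec:dynamics} is a supplement that is not used in the proof of Theorem \ref{main}. It shows that the two descriptions above agree, which is \cite[Theorem 3.12]{BK} in the case of the probability measures considered here. We work with the generator, as in \cite{WW}, and compare incoming with outgoing jumps, as in \cite{BB,Fi}. We do not revisit the asymptotic analysis of the kernel in \cite[Section 5]{BK}.

\section{Measures on Partitions}\label{sec:measures}

This section contains only definitions and classical facts.

\subsection{Characters of Orthogonal Groups}

For a \textit{level} $m\geq 1$, set $n=n(m)=\lceil m/2\rceil$ and $a=a(m)=(-1)^m/2$. A \textit{site} is a pair $\xi=(m,s)$ with $s\in\Z_{\geq 0}$. In \cite{BK} it is labelled by the triple $(n,a,s)$, and the relation $(n_1,a_1)\trianglerighteq(n_2,a_2)$ used there means $m_1\geq m_2$.

To a site $\xi=(m,s)$ attach a polynomial $p_\xi$ and a finite signed measure $\nu_\xi$ on $[-1,1]$:
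\[
p_{\xi}(\cos\theta)=
\begin{cases}
\cos s\theta, & m\text{ odd},\\[2pt]
\dfrac{\sin(s+\frac12)\theta}{\sin\frac12\theta}, & m\text{ even},
\end{cases}
\qquad
\nu_\xi(dx)=\frac{W_\xi}{\pi}\,p_\xi(x)\,\frac{(1-x)^a}{(1+x)^{1/2}}\,dx.
\]
Here $W_\xi=2$ if $m$ is odd and $s>0$, and $W_\xi=1$ otherwise. In the notation of \cite{BK}, $p_\xi=\mathsf{J}_s^{(a,-1/2)}$ and $W_\xi=W^{(a,-1/2)}(s)$. The substitution $x=\cos\theta$ gives
\begin{equation}\label{orth}
\int p_{m,r}\,d\nu_{m,s}=\delta_{rs}.
\end{equation}

A matrix in $SO(m+1)$ has eigenvalues $z_1^{\pm1},\ldots,z_n^{\pm1}$, and one more eigenvalue $1$ if $m$ is even. We use the coordinates $x_j=(z_j+z_j^{-1})/2\in[-1,1]$. Let $\lambda=(\lambda_1\geq\ldots\geq\lambda_n\geq0)$ be a partition, and let $\dim_m\lambda$ be the dimension of the irreducible representation of $SO(m+1)$ with highest weight $\lambda$. For even $m$, let $X^m_\lambda$ be its character divided by $\dim_m\lambda$. For odd $m$, let $X^m_\lambda$ be the average of the two normalized characters with highest weights $(\lambda_1,\ldots,\lambda_{n-1},\pm\lambda_n)$. In both cases $X^m_\lambda$ is a polynomial in $x_1,\ldots,x_n$, with $|X^m_\lambda|\leq1$ on $[-1,1]^n$ and $X^m_\lambda(1,\ldots,1)=1$.

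We need two classical facts, see \cite{FH,Zh}. The first is \textit{Weyl's formula}. With $l_i=\lambda_i+n-i$ and a constant $c_m>0$ depending only on $m$,
\begin{equation}\label{weyl}
V(x)\,X^m_\lambda(x)=\frac{c_m}{\dim_m\lambda}\det\bigl[p_{m,l_i}(x_j)\bigr]_{i,j=1}^n,
\qquad V(x)=\prod_{i<j}(x_i-x_j).
\end{equation}

The second is the \textit{branching rule}. For $m'\leq m$, the restriction of a function $F(x_1,\ldots,x_n)$ to $SO(m'+1)$ is obtained by setting $x_j=1$ for $j>n(m')$. Denote it by $F|_{m'}$. Then
\begin{equation}\label{branch}
X^m_\mu\big|_{m-1}=\sum_\lambda\Lambda_m(\mu,\lambda)X^{m-1}_\lambda,
\qquad
\Lambda_m(\mu,\lambda)=\varkappa_m(\lambda,\mu)\frac{\dim_{m-1}\lambda}{\dim_m\mu}.
\end{equation}
Here $\varkappa_m(\lambda,\mu)=0$ unless $\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\ldots$. When these inequalities hold, $\varkappa_m(\lambda,\mu)=2$ if $m$ is even and $\lambda_{n(m)}>0$, and $\varkappa_m(\lambda,\mu)=1$ otherwise. Evaluation at the identity shows that the matrix $\Lambda_m$ is stochastic.

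\subsection{Central Measures}\label{sec:central}

Let $\omega=(\alpha,\beta,\gamma)$, where $\gamma\geq0$ and the sequences $\alpha_1\geq\alpha_2\geq\ldots\geq0$ and $1\geq\beta_1\geq\beta_2\geq\ldots\geq0$ are summable. Set
\[
E(x)=E^\omega(x)=e^{\gamma(x-1)}\prod_{i=1}^\infty
\frac{1-(\beta_i-\beta_i^2/2)(1-x)}{1+(\alpha_i+\alpha_i^2/2)(1-x)}.
\]
This function is meromorphic in $\mathbb{C}$, and $E(1)=1$. Its poles lie in $(1,\infty)$. If $\beta_1<1$, its zeros lie in $(-\infty,-1)$, so $E$ is holomorphic and zero-free in a neighborhood of $[-1,1]$.

The extreme character with parameter $\omega$ is $\prod_jE(x_j)$, see \cite{OO}. Since it is positive definite, the expansion
\begin{equation}\label{expansion}
\prod_{j=1}^{n(m)}E(x_j)=\sum_\lambda P^\omega_m(\lambda)X^m_\lambda(x)
\end{equation}
defines a probability measure $P_m^\omega$. The \textit{central measure} $P^\omega$ is the law of the random sequence $(\lambda^1,\lambda^2,\ldots)$ with marginals
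\begin{equation}\label{central}
P^\omega(\lambda^1,\ldots,\lambda^M)=P^\omega_M(\lambda^M)\prod_{m=2}^M\Lambda_m(\lambda^m,\lambda^{m-1}).
\end{equation}
These are consistent by \eqref{branch} and \eqref{expansion}. Putting particles at the sites $(m,\lambda^m_i+n(m)-i)$, for $m\geq 1$ and $1\leq i\leq n(m)$, gives the point process $\mathcal{P}^\omega$ of \cite{BK}.

For an event $A$, define a continuous function on $[-1,1]^{n(m)}$ by the uniformly convergent series
\[
F^m_A(x)=\sum_\lambda P^\omega\bigl(A\cap\{\lambda^m=\lambda\}\bigr)X^m_\lambda(x).
\]
The only properties of $P^\omega$ used in Section \ref{sec:kernel} are the following.
\begin{itemize}
\item[(i)] If $A$ is the sure event, then $F_A^m=\prod_jE(x_j)$.
\item[(ii)] If $A$ depends only on levels $m$ and higher, then $F^{m'}_A=F^m_A|_{m'}$ for $m'\leq m$.
\item[(iii)] $F^m_A(1,\ldots,1)=P^\omega(A)$.
\end{itemize}
Property (i) is \eqref{expansion}, and (iii) is the normalization of $X^m_\lambda$. Property (ii) follows from \eqref{branch}, because by \eqref{central} the law of $\lambda^{m-1}$ given all higher levels is $\Lambda_m(\lambda^m,\cdot)$.

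\section{The Correlation Kernel}\label{sec:kernel}

A \textit{loop} will mean a positively oriented simple closed contour with $[-1,1]$ in its interior. For sites $\xi_i=(m_i,s_i)$ we write $n_i=n(m_i)$.

\begin{theorem}[Borodin--Kuan]\label{main}
Suppose $\beta_1<1$. For any distinct sites $\xi_1,\ldots,\xi_k$, the probability that $\mathcal{P}^\omega$ has particles at all of them is $\det[K(\xi_i,\xi_j)]_{i,j=1}^k$, where
\begin{multline}\label{kernel}
K(\xi_1,\xi_2)=\one_{m_1\geq m_2}\int_{-1}^1p_{\xi_2}(x)(x-1)^{n_1-n_2}\,\nu_{\xi_1}(dx)\\
+\int_{-1}^1\oint_C\frac{E(x)}{E(u)}\,\frac{(x-1)^{n_1}}{(u-1)^{n_2}}\,
\frac{p_{\xi_2}(u)}{x-u}\,\dd{u}\,\nu_{\xi_1}(dx)
\end{multline}
and $C$ is any loop with no zeros of $E$ on or inside it.
\end{theorem}

\textbf{Remark}. The only poles of the $u$-integrand inside such a loop are $u=x$ and $u=1$. Hence \eqref{kernel} does not depend on $C$, and it is enough to prove the theorem for one choice of $C$.

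\smallskip
Section \ref{sec:operator} introduces the operator that detects one hole, Section \ref{sec:holes} iterates it, and Section \ref{sec:computing} identifies the result with \eqref{kernel}.

\subsection{The Hole Operator}\label{sec:operator}

Fix a site $\xi=(m,s)$ and let $n=n(m)$. For a continuous function $F$ on $[-1,1]^n$ and distinct $x_1,\ldots,x_n\in[-1,1]$, set
\begin{equation}\label{H}
(H_\xi F)(x)=F(x)-\sum_{j=1}^np_\xi(x_j)\int F(x)\big|_{x_j=v}\,\prod_{i\neq j}\frac{v-x_i}{x_j-x_i}\,\nu_\xi(dv).
\end{equation}
For fixed $x$ this is a bounded linear functional of $F$ in the supremum norm. It therefore commutes with uniformly convergent series, and with contour integrals of jointly continuous integrands.

\begin{lemma}\label{eigen}
We have $H_\xi X^m_\lambda=\one_{s\notin\{l_1,\ldots,l_n\}}X^m_\lambda$. Consequently, for every event $A$,
\[
H_\xi F^m_A=F^m_{A\cap\{\xi\text{ is empty}\}}.
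\]
\end{lemma}
\begin{proof}
Let $R_j$ be the operator $f\mapsto p_\xi\int f\,d\nu_\xi$ acting in the variable $x_j$. The product in \eqref{H} equals $V(x)|_{x_j=v}\big/V(x)$, so
\[
V\cdot H_\xi F=(1-R_1-\ldots-R_n)(VF).
\]
By \eqref{weyl}, $VX^m_\lambda$ is a linear combination of the products $\prod_jp_{m,l_{\sigma(j)}}(x_j)$, where $\sigma$ is a permutation. By \eqref{orth}, $R_1+\ldots+R_n$ multiplies each such product by the number of $i$ with $l_i=s$, which is $0$ or $1$. This proves the first claim, and the second follows by summing over $\lambda$.
\end{proof}

For $v\notin[-1,1]$, let $q_\xi(v)=\int(v-x)^{-1}\nu_\xi(dx)$. If $f$ is holomorphic on and inside a loop $\Gamma$, then Cauchy's formula gives
\begin{equation}\label{cauchy}
\oint_\Gamma q_\xi(v)f(v)\,\dd{v}=\int f\,d\nu_\xi.
\end{equation}

\begin{lemma}\label{product}
Let the loop $\Gamma$ lie inside the loop $C$, and let $G$ be holomorphic and zero-free on and inside $C$. Then
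\[
H_\xi\prod_{j=1}^nG(x_j)=\oint_\Gamma\oint_C\frac{q_\xi(v)p_\xi(u)}{u-v}\,\frac{G(v)}{G(u)}
\prod_{j=1}^n\left(G(x_j)\frac{v-x_j}{u-x_j}\right)\dd{u}\,\dd{v}.
\]
\end{lemma}
\begin{proof}
Evaluate the $u$-integral by residues. The residue at $u=v$ is $q_\xi(v)p_\xi(v)\prod_jG(x_j)$. By \eqref{cauchy} and \eqref{orth}, it contributes $\prod_jG(x_j)$. The residue at $u=x_j$ is
\[
-q_\xi(v)\,p_\xi(x_j)\,G(v)\prod_{i\neq j}\left(G(x_i)\frac{v-x_i}{x_j-x_i}\right).
\]
By \eqref{cauchy}, it contributes the $j$th subtracted term of \eqref{H}. There are no other poles inside $C$.
\end{proof}

\subsection{Calculating the Hole Probabilities}\label{sec:holes}

Number the distinct sites $\xi_1,\ldots,\xi_k$ so that $m_1\geq\ldots\geq m_k$. Choose loops
\[
C_1,\ \Gamma_1,\ C_2,\ \Gamma_2,\ \ldots,\ C_k,\ \Gamma_k,
\]
each strictly inside the preceding one, with $E$ holomorphic and zero-free on and inside $C_1$. Since $\beta_1<1$, thin ellipses with foci $\pm1$ will do. Put
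\[
f_i(v)=q_{\xi_i}(v)E(v)(v-1)^{n_i},\qquad g_j(u)=\frac{p_{\xi_j}(u)}{E(u)(u-1)^{n_j}}.
\]

\begin{proposition}\label{holes}
The probability that $\xi_1,\ldots,\xi_k$ are all empty is $\det[L_{ij}]_{i,j=1}^k$, where
\[
L_{ij}=\oint_{\Gamma_i}\oint_{C_j}\frac{f_i(v)g_j(u)}{u-v}\,\dd{u}\,\dd{v}.
\]
\end{proposition}
\begin{proof}
Let $A_r$ be the event that $\xi_1,\ldots,\xi_r$ are empty. For $u_i\in C_i$ and $v_i\in\Gamma_i$, set
\begin{align*}
G_r(x)&=E(x)\prod_{i=1}^r\frac{(v_i-x)(u_i-1)}{(u_i-x)(v_i-1)},\\
B_r&=\frac{q_{\xi_r}(v_r)p_{\xi_r}(u_r)}{u_r-v_r}\,\frac{G_{r-1}(v_r)}{G_{r-1}(u_r)}
\left(\frac{v_r-1}{u_r-1}\right)^{n_r}.
\end{align*}
Note that $G_r(1)=1$. We claim that for all $m\leq m_r$,
\begin{equation}\label{induction}
F^m_{A_r}(x)=\oint\cdots\oint B_1\cdots B_r\prod_{j=1}^{n(m)}G_r(x_j)\ \prod_{i=1}^r\dd{u_i}\,\dd{v_i}.
\end{equation}
For $r=0$, with no restriction on $m$, this is property (i). Suppose it holds for $r-1$. Take $m=m_r$ and apply $H_{\xi_r}$ to both sides. By Lemma \ref{eigen}, the left side becomes $F^{m_r}_{A_r}$. On the right, Lemma \ref{product} applies to $G_{r-1}$ with the loops $\Gamma_r$ and $C_r$, because the points $u_i,v_i$ with $i<r$ lie outside $C_r$. Since
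\[
G_{r-1}(x)\frac{v_r-x}{u_r-x}=\frac{v_r-1}{u_r-1}\,G_r(x),
\]
the result is \eqref{induction} for $m=m_r$ and distinct $x_j$. By continuity it holds for all $x\in[-1,1]^{n_r}$. Property (ii) and $G_r(1)=1$ then give \eqref{induction} for all $m\leq m_r$.

By property (iii), $P^\omega(A_k)$ is the integral of $B_1\cdots B_k$. Substituting the definition of $G_{r-1}$ into $B_r$ gives
\begin{align*}
B_1\cdots B_k&=\prod_{r=1}^k\frac{f_r(v_r)g_r(u_r)}{u_r-v_r}
\prod_{1\leq i<r\leq k}\frac{(v_i-v_r)(u_i-u_r)}{(u_i-v_r)(v_i-u_r)}\\
&=\det\left[\frac{f_i(v_i)g_j(u_j)}{u_j-v_i}\right]_{i,j=1}^k,
\end{align*}
where the second equality is Cauchy's determinant formula. In each term of the expanded determinant, every variable occurs in exactly one factor. Integrating term by term therefore gives $\det[L_{ij}]$.
\end{proof}

\subsection{Computing the Kernel}\label{sec:computing}

Write \eqref{kernel}, with $C=C_1$, as $K(\xi_i,\xi_j)=\one_{m_i\geq m_j}S_{ij}+D_{ij}$, where $S_{ij}$ is the single integral and $D_{ij}$ is the double integral.

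In $L_{ij}$, expand the $u$-contour from $C_j$ to $C_1$. By \eqref{cauchy}, the integral over $\Gamma_i\times C_1$ equals $-D_{ij}$. The pole $u=v$ is crossed exactly when $i<j$, and its residue is
\[
f_i(v)g_j(v)=q_{\xi_i}(v)\,p_{\xi_j}(v)(v-1)^{n_i-n_j}.
\]
In that case $n_i\geq n_j$, so by \eqref{cauchy} the residue integrates to $S_{ij}$. Thus
\[
L_{ij}=-D_{ij}-\one_{i<j}S_{ij}.
\]
If $m_i\neq m_j$, then $i<j$ is equivalent to $m_i\geq m_j$. If $m_i=m_j$, then $S_{ij}=\delta_{ij}$ by \eqref{orth}, since the sites are distinct. In both cases
\[
L_{ij}=\delta_{ij}-K(\xi_i,\xi_j).
\]

So the probability that any finite set of sites is empty is the corresponding principal minor of $1-K$. By inclusion-exclusion, the probability that $\xi_1,\ldots,\xi_k$ are all occupied is
\[
\sum_{I\subset\{1,\ldots,k\}}(-1)^{|I|}\det[L_{ij}]_{i,j\in I}
=\det[\delta_{ij}-L_{ij}]_{i,j=1}^k=\det[K(\xi_i,\xi_j)]_{i,j=1}^k.
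\]
This proves Theorem \ref{main}. \qed

\section{Stochastic Dynamics}\label{sec:dynamics}

\subsection{The Markov Chain}

Draw the site $(m,s)$ at the horizontal position $y=2s$ if $m$ is odd, and $y=2s+1$ if $m$ is even. Neighboring sites of one level are then at distance $2$. If $y^m_1>y^m_2>\ldots$ are the positions of the particles on level $m$, the inequalities in the branching rule become the interlacing conditions $y^{m+1}_{i+1}<y^m_i<y^{m+1}_i$. Say that two particles \textit{touch} if they are on consecutive levels and their positions differ by $1$.

In the Markov chain of \cite{BK}, a particle at $y>0$ tries to step to each neighboring site at rate $\frac12$. A particle at $0$ tries to step to the right at rate $1$. The attempt fails if the particle touches a particle below it on that side. Otherwise the particle moves together with its \textit{stick}. This is the maximal chain of particles that rises from it, each touching the preceding one on that side.

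\begin{theorem}[Borodin--Kuan]\label{dynamics}
If the chain starts from $P^{(\alpha,\beta,\gamma)}$, then its law at time $t$ is $P^{(\alpha,\beta,\gamma+t)}$. In particular, if it starts with all $\lambda^m=0$, then at time $t$ it is determinantal, with kernel \eqref{kernel} for $E(x)=e^{t(x-1)}$.
\end{theorem}

We prove this by checking the forward equation.

\subsection{The Forward Equation}

The first $M$ levels evolve autonomously, so it suffices to consider them for odd $M=2n-1$. Let $N$ be the number of particles on these levels. For a configuration $\eta$, let $Z(\eta)$ be the number of particles at position $0$, and let $2l_1>\ldots>2l_n$ be the positions on level $M$. Since $M$ is odd, interlacing implies:
\begin{equation}\label{wall}
\text{a particle at $1$ touches a particle at $0$ both above and below.}
\end{equation}

For $l\in\Z^n$, let $h_t(l)$ be the Fourier coefficient at $e^{\mathrm{i}l\cdot\theta}$ of
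\[
V(x)\prod_{j=1}^ne^{t(x_j-1)}E^{(\alpha,\beta,\gamma)}(x_j),\qquad x_j=\cos\theta_j.
\]
It is even in each $l_j$, it vanishes when two of the $l_j$ coincide, and
\begin{equation}\label{heat}
\frac{d}{dt}h_t(l)=\frac12\sum_{j=1}^n\bigl(h_t(l+e_j)+h_t(l-e_j)\bigr)-nh_t(l).
\end{equation}
By \eqref{weyl} and \eqref{expansion}, $h_t(l)$ is a constant multiple of $2^{\one_{l_n=0}}P_M^{(\alpha,\beta,\gamma+t)}(\lambda)/\dim_M\lambda$ when $l_i=\lambda_i+n-i$. The dimensions in \eqref{central} telescope, so the proposed law at time $t$ is
\[
\mu_t(\eta)=b_M\,2^{-Z(\eta)}h_t(l),
\]
where $b_M$ depends only on $M$.

Give a particle $\pi$ the weight $c(\pi)=1$ if it is at $0$, and $c(\pi)=\frac12$ otherwise. The rate $Q(\eta',\eta)$ of a jump is the weight in $\eta'$ of the bottom particle of the stick. In a right jump, only the bottom particle can leave $0$ and none can arrive there. In a left jump, only the top particle can arrive at $0$ and none can leave. Hence
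\begin{equation}\label{reverse}
2^{-Z(\eta')}Q(\eta',\eta)=2^{-Z(\eta)}\,c(\text{top particle of the stick in }\eta).
\end{equation}

Say that a particle is \textit{obstructed} on a given side if the neighboring site on that side is occupied, or if it touches a particle above it on that side, or if it is at $0$ and the side is the left one. By interlacing, below level $M$ the first condition implies the second.

\begin{lemma}\label{incoming}
Fix a particle $\pi$ of $\eta$ and a side. There is a jump into $\eta$ in which $\pi$ is the top of the stick and arrives from that side if and only if $\pi$ is not obstructed on that side. This jump is unique.
\end{lemma}
\begin{proof}
To undo such a jump, one must shift $\pi$ toward the given side, together with the maximal chain of particles that descends from $\pi$, each touching the preceding one on that side. A shorter chain would violate interlacing. This gives uniqueness. It also gives necessity, since an obstructed $\pi$ cannot be shifted.

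If no member of the chain is obstructed, the shift produces an interlacing configuration, and a step of the bottom member leads from it to $\eta$. So it remains to show that if a member $\pi'\neq\pi$ is obstructed, then so is the member $\pi''$ directly above it. If $\pi'$ touches a particle above it on the given side, then that particle occupies the site neighboring $\pi''$. Otherwise $\pi'$ is at $0$ and the side is the left one. Then $\pi''$ is at $1$, and it is obstructed by \eqref{wall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}]
Let $U$ be the sum, over all touching pairs in $\eta$, of the weight of the upper particle. By \eqref{wall}, the number of pairs whose upper particle is at $0$ equals the number whose lower particle is at $0$. So $U$ is also the sum of the weights of the lower particles.

Each particle makes attempts at total rate $1$, and each touching pair blocks its upper particle on one side. Thus the flow out of $\eta$ is
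\[
b_M2^{-Z(\eta)}(N-U)h_t(l).
\]
Each touching pair also obstructs its lower particle on one side. By \eqref{reverse} and Lemma \ref{incoming}, the flow into $\eta$ is
\[
b_M2^{-Z(\eta)}\Bigl((N-n-U)h_t(l)+\frac12\sum_{j=1}^n\bigl(h_t(l+e_j)+h_t(l-e_j)\bigr)\Bigr).
\]
The first term comes from the sticks that end below level $M$, and the sum from those that reach level $M$. In the sum, a term that corresponds to an occupied neighboring site is zero. If $l_n=0$, the two terms with $j=n$ are equal, which accounts for the weight $1$.

By \eqref{heat}, inflow minus outflow equals $\frac{d}{dt}\mu_t(\eta)$. So $\mu_t$ solves the forward equation. The total jump rate is at most $N$, so by Gronwall's inequality in $\ell^1$ this equation has only one solution in probability measures with the given initial value. The last claim follows from Theorem \ref{main}, since $E=1$ corresponds to the configuration with all $\lambda^m=0$.
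\end{proof}

\end{document}
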